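\documentclass[oneside,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\FPP}{FPP}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\per}{per}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\FF}{\mathbb{F}}

\title[Fixed-point proportions]{Derangements in iterated monodromy groups and the fixed-point proportion of a rational function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise, in every characteristic, the separable rational functions whose geometric iterated monodromy group has positive fixed-point proportion. Over the complex numbers they are all dynamically exceptional. We deduce results on periodic points over finite fields.
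\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fixed-point proportions}
Let $k$ be an algebraically closed field of characteristic $p\ge0$, let $f\in k(z)$ be separable of degree at least $2$, and write $f^n$ for its $n$th iterate. The Galois group $G_n$ of $f^n(z)=t$ over $k(t)$ is transitive on the solutions of this equation, and the fibres of $f,f^2,\ldots$ form a series of systems of imprimitivity. Let $\FPP_n(f)$ be the proportion of elements of $G_n$ that are not derangements. These numbers do not increase with $n$, and their limit $\FPP(f)$ is the \emph{fixed-point proportion} of $f$.

Odoni~\cite{Odoni} showed that it vanishes for a generic polynomial. It does not always vanish: for a complex Chebyshev polynomial it is $1/2$ or $1/4$~\cite{Jones}. Following~\cite{MS,BJKL}, we call $f$ \emph{dynamically exceptional} if
\[
f^{-1}(\Gamma)\setminus\Crit(f)=\Gamma
\]
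for some finite non-empty set $\Gamma\subseteq\PP(k)$, where $\Crit(f)$ is the set of critical points.

Jones~\cite{Jones} proved that $\FPP(f)=0$ for postcritically finite complex polynomials that are not dynamically exceptional. Bridy, Jones, Kelsey and Lodge~\cite{BJKL} extended this to postcritically finite complex rational functions, provided that the degree is prime or $G_1$ is $2$-transitive. Recently Fari\~na-Asategui and Radi~\cite{FR} settled the case of complex polynomials: up to sign and conjugacy, only the Chebyshev polynomials have positive fixed-point proportion. Their framework also covers further rational functions and other fields. These proofs treat the number of fixed points as a martingale. That requires the systems of imprimitivity to be orbits of normal subgroups, which is true for complex polynomials but can fail for rational functions. To our knowledge the following problem has remained open, even for postcritically finite maps over $\mathbb{C}$.

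\begin{problem}\label{problem}
Which rational functions have positive fixed-point proportion? Over $\mathbb{C}$, are they all dynamically exceptional?
\end{problem}

\subsection{Kronecker sets and periodic points}\label{sec:periodic}
Now let $f$ be defined over a field $k_0$ which is finite or a number field. Let $\FF$ range over the finite extensions of $k_0$ in the first case, and over the residue fields of the primes of good reduction in the second. Write $\per(f,\FF)$ for the proportion of points of $\PP(\FF)$ that are periodic under $f$.

Every periodic point belongs to $f^n(\PP(\FF))$. This set consists of the rational places of $\FF(t)$ having a place of degree one above them in the extension defined by $f^n(z)=t$, so it is the rational part of the Kronecker set of that extension. Chebotarev's theorem expresses its density as the proportion of non-derangements in a coset of $G_n$.

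Along these lines, Juul, Kurlberg, Madhu and Tucker~\cite{JKMT} proved that $\liminf\per(f,\FF)=0$ over number fields under hypotheses on the critical orbits. Over finite fields of odd order, the same is proved in~\cite{BJKL} for quadratic maps other than Chebyshev and Latt\`es maps. For polynomials see~\cite{FR}.

\subsection{Our main results}
A \emph{lift} of $f$ is a triple $(X,Q,F)$, where $X$ is a smooth projective irreducible curve over $k$, $Q$ is a finite group of automorphisms of $X$ with quotient map $\theta:X\to\PP$, and $F:X\to X$ is a morphism which commutes with every element of $Q$ and satisfies $\theta\circ F=f^j\circ\theta$ for some $j\ge1$. The lift is \emph{trivial} if $Q=1$. As $F$ is separable of degree at least $2$, the genus of $X$ is at most $1$. Non-trivial lifts are closely related to the generalized Latt\`es maps of Pakovich~\cite{Pakovich}.

Given a lift, consider the curves $Z_0\subseteq Z_1\subseteq\cdots$, where
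\[
Z_n=\{(x,y)\in X\times X\mid F^n(x)=F^n(y)\}.
\]
For $\tau\in Q$, let $N_n(\tau)$ be the number of irreducible components of $Z_n$ that are invariant under $(x,y)\mapsto(\tau x,\tau y)$. Our first two theorems answer Problem~\ref{problem}.

\begin{theorem}\label{thrm:main}
Let $f\in k(z)$ be separable of degree at least $2$. Then $\FPP(f)$ is a rational number. It is positive if and only if
\[
N_{n+1}(\tau)=N_n(\tau)
\]
for some lift $(X,Q,F)$ of $f$, some $\tau\in Q\setminus\{1\}$ and some $n\ge0$. In particular, $\FPP(f)=0$ if $f$ has no non-trivial lift.
\end{theorem}

\begin{theorem}\label{thrm:exc}
Suppose moreover that $p$ does not divide the local degree of $f$ at any periodic point, as is the case when $p=0$ or $p>\deg f$. If $f$ is not dynamically exceptional, then $\FPP(f)=0$.
\end{theorem}

We do not list the maps satisfying the criterion of Theorem~\ref{thrm:main}. An example in Section~\ref{sec:main} shows that some of them are not postcritically finite, so Chebyshev and Latt\`es maps do not exhaust them.

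\begin{theorem}\label{thrm:per}
Let $k_0$ and $\FF$ be as in Section~$\ref{sec:periodic}$, and let $f\in k_0(z)$ be separable of degree at least $2$.
\begin{enumerate}
\item If $\FPP(f)=0$, for instance if $f$ is as in Theorem~$\ref{thrm:exc}$ and is not dynamically exceptional, then $\liminf_{|\FF|\to\infty}\per(f,\FF)=0$.
\item If $f$ has no non-trivial lift over $\overline{k_0}$, then either $\per(f,\FF)\to0$ as $|\FF|\to\infty$, or there is an $n$ such that, along an infinite sequence of fields $\FF$,
\[
|f^n(\PP(\FF))|-|f^{n+1}(\PP(\FF))|=O(|\FF|^{1/2}).
\]
\end{enumerate}
\end{theorem}

All three theorems come from a statement about groups. Let $A$ be a profinite group and let $\Pi$ be a closed normal subgroup. A \emph{dilation} of $(A,\Pi)$ is an injective continuous endomorphism $\alpha$ of $A$ such that $2\le|A:\alpha(A)|<\infty$ and $\alpha(a)\in a\Pi$ for all $a\in A$. Then $\Pi$ is transitive on each coset space $\Omega_n=A/\alpha^n(A)$. We call $\alpha$ \emph{aperiodic} if no proper open normal subgroup $M$ of $\Pi$ both contains the kernel of $\Pi$ on some $\Omega_n$ and satisfies $\alpha^{-i}(M)=M$ for some $i\ge1$.

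For a coset $C$ of $\Pi$, with Haar probability measure $\mu$, let $S_n$ be the set of elements of $C$ fixing a point of $\Omega_n$. Put $S=\bigcap_nS_n$ and $\delta(C)=\mu(S)$.

\begin{theorem}\label{thrm:group}
Let $\alpha$ be an aperiodic dilation of $(A,\Pi)$. Then $\delta(\Pi)=0$. For any coset $C$ of $\Pi$, the following are equivalent:
\begin{enumerate}
\item\label{g1} $\delta(C)>0$;
\item\label{g2} the number of $\Pi$-orbits on $\Omega_n\times\Omega_n$ preserved by $C$ is bounded independently of $n$;
\item\label{g3} $S=S_n$ for some $n$.
\end{enumerate}
When they hold, $1/\delta(C)$ is an integer. The implication from~\eqref{g2} to~\eqref{g1} holds for every dilation.
\end{theorem}

The proof has a parallel in the work of Anzanello and Spiga~\cite{AS} on cliques and Kronecker classes. They mark those levels of an imprimitivity series where a new derangement appears, bound the number of marked levels by means of the clique number, and read the unmarked stretches as Kronecker equivalences. We also mark levels, and bound their number by $1/\delta(C)$. When the marked levels run out we obtain~\eqref{g3}, which is Kronecker equivalence restricted to $C$.

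Our bound is proved differently from theirs, and needs neither normal systems of imprimitivity nor martingales. It combines two classical ideas: the pieces of a self-affine tile overlap in measure zero~\cite{LW}, and ergodicity of a compact group automorphism is decided by its periodic characters~\cite{Halmos}. Ergodic theory was brought to Problem~\ref{problem}, in another form, in~\cite{FR}.

\section{Auxiliary results}\label{sec:aux}
We begin with three standard results. The first is a consequence of Dickson's classification.

\begin{theorem}[see~\cite{VM}]\label{thrm:dickson}
A finite subgroup of $\mathrm{PGL}_2(k)$ has an orbit of length at most $2$ on $\PP(k)$, or is isomorphic to one of $\mathrm{Alt}(4)$, $\Sym(4)$, $\mathrm{Alt}(5)$, $\mathrm{PSL}_2(p^s)$, $\mathrm{PGL}_2(p^s)$. The groups in this list have chief length at most $3$.
\end{theorem}

For $p>0$ and $h=\sum_mc_mz^m\in k[z]$, set
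\[
h^\flat=\sum_{p\nmid m}\Bigl(\sum_{s\ge0}c_{mp^s}^{1/p^s}\Bigr)z^m.
\]

\begin{lemma}[see~{\cite[Section~3.7]{Stich}}]\label{lem:AS}
The equations $w^p-w=h$ and $w^p-w=h^\flat$ define the same extension of $k(z)$. If $h^\flat\ne0$, it has degree $p$ and genus $(p-1)(\deg h^\flat-1)/2$. Every Galois extension of $k(z)$ of degree $p$ which is unramified outside $\infty$ arises in this way.
\end{lemma}

The third is a form of Chebotarev's theorem. In the setting of Section~\ref{sec:periodic}, let $k_n$ be the field of constants of the splitting field of $f^n(z)=t$ over $k_0(t)$. For $\sigma\in\Gal(\overline{k_0}/k_0)$, the elements of the Galois group of this splitting field that agree with $\sigma$ on $k_n$ form a coset of $G_n$. Let $\delta_n(\sigma)$ be the proportion of them that fix a root.

\begin{theorem}[see~\cite{Cohen,JKMT}]\label{thrm:cheb}
Fix $f$ and $n$. For all but finitely many $\FF$,
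\[
|f^n(\PP(\FF))|=\delta_n(\sigma_{\FF})|\FF|+O(|\FF|^{1/2}),
\]
where $\sigma_{\FF}$ is a Frobenius element for $\FF$ and the implied constant depends only on $f$ and $n$.
\end{theorem}

\begin{lemma}\label{lem:average}
Let $\Pi$ be a closed normal subgroup of a profinite group $A$, let $C=c\Pi$, and let $V$ be a continuous finite-dimensional complex representation of $A$ with character $\chi$. Then $\int_C\chi\,d\mu$ is the trace of $c$ on the fixed space $V^\Pi$. If $V$ is a permutation module, this is the number of $\Pi$-orbits preserved by $C$.
\end{lemma}

\begin{proof}
Averaging over $\Pi$ is a projection onto $V^\Pi$. In a permutation module, the orbit sums form a basis of $V^\Pi$ which $c$ permutes.
\end{proof}

We now attach a dilation to a lift $(X,Q,F)$. Let $L=k(X)$, let $K=L^Q=k(t)$, and let $K^s$ be a separable closure of $L$. Let $K_\infty\subseteq K^s$ be the union of the splitting fields of the equations $f^n(z)=t$. Since $F$ is separable, $F^*:L\to L$ extends to an automorphism $\iota$ of $K^s$. Set
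\begin{equation}\label{eq:dilation}
A=\Gal(K^s/K),\qquad\Pi=\Gal(K^s/L),\qquad\alpha(a)=\iota^{-1}a\iota.
\end{equation}
Let $\xi\in X(L)$ be the generic point. The cosets of $\Pi$ are the sets $C_\tau=\{a\in A\mid a(\xi)=\tau(\xi)\}$ with $\tau\in Q$.

\begin{lemma}\label{lem:dict}
The map $\alpha$ is a dilation of $(A,\Pi)$, and the following hold.
\begin{enumerate}
\item\label{d1} $\FPP(f)=|Q|^{-1}\sum_{\tau\in Q}\delta(C_\tau)$.
\item\label{d2} The coset $C_\tau$ preserves exactly $N_n(\tau)$ orbits of $\Pi$ on $\Omega_n\times\Omega_n$.
\item\label{d3} $\alpha$ fails to be aperiodic if and only if there is a finite Galois extension $L'/L$ with $L\subsetneq L'\subseteq LK_\infty$ and $L\cdot\iota^i(L')=L'$ for some $i\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\alpha^n(A)=\Gal(K^s/k(\iota^{-n}t))$, and $\iota^{-n}t$ is a root of $f^{jn}(z)=t$. Thus $\Omega_n$ is the set of roots of this equation. As $F$ commutes with $Q$, the elements $a$ and $\alpha(a)$ agree on $L$. So $\alpha$ is a dilation, and~\eqref{d1} follows.

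The map $\theta$ is injective on $F^{-n}(\xi)\subseteq X(K^s)$, because only the identity of $Q$ fixes $\xi$. By comparing degrees, it identifies $F^{-n}(\xi)$ with $\Omega_n$. Under this identification $c\in C_\tau$ acts by $x\mapsto\tau^{-1}(c(x))$. The $\Pi$-orbits on pairs correspond to the components of $Z_n$, and $(c(x),c(y))$ lies on the same component as $(x,y)$, since the components are defined over $k$. This gives~\eqref{d2}.

Finally, if $M=\Gal(K^s/L')\le\Pi$, then $\alpha^{-i}(M)=\Gal(K^s/L\cdot\iota^i(L'))$. This gives~\eqref{d3}.
\end{proof}

The condition in~\eqref{d3} does not depend on the choice of $\iota$, because $L'/L$ is Galois. It is also unchanged when $F$ is replaced by an iterate. We may therefore call the lift itself \emph{aperiodic} when $\alpha$ is.

\section{Proof of the criterion and its consequences: Theorems~\ref{thrm:main}--\ref{thrm:per}}\label{sec:main}
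Here we take for granted Theorem~\ref{thrm:group}, which is proved in Section~\ref{sec:group}, and the next lemma, which is proved in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:lift}
Every separable $f\in k(z)$ of degree at least $2$ has an aperiodic lift.
\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{thrm:main}$]
The sequence $N_n(\tau)$ is non-decreasing, and it is strictly increasing when $\tau=1$. We claim that it is bounded if and only if $N_{n+1}(\tau)=N_n(\tau)$ for some $n$. One direction is clear. For the other, suppose that this equality holds, and let $Z$ be a $\tau$-invariant component of $Z_{n+2}$. Its image under $F\times F$ is a $\tau$-invariant component of $Z_{n+1}$, so it lies in $Z_n$. Hence $Z\subseteq Z_{n+1}$ and $N_{n+2}(\tau)=N_{n+1}(\tau)$. The claim follows by induction.

Suppose that $N_n(\tau)$ is bounded for some lift and some $\tau$. Then $\delta(C_\tau)>0$ by Lemma~\ref{lem:dict}\eqref{d2} and the last assertion of Theorem~\ref{thrm:group}. So $\FPP(f)>0$ by Lemma~\ref{lem:dict}\eqref{d1}.

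Now take an aperiodic lift. By Theorem~\ref{thrm:group}, each $\delta(C_\tau)$ is zero or the reciprocal of an integer, so $\FPP(f)$ is rational. If $\FPP(f)>0$, then some $\delta(C_\tau)$ is positive, and the corresponding sequence $N_n(\tau)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrm:exc}$]
Suppose that $\FPP(f)>0$. Take a lift and $\tau\ne1$ with $N_n(\tau)$ bounded. We claim that, after replacing $F$ by an iterate, there is a point $x\in X$ which is fixed by $F$, is not critical for $F$, and has non-trivial stabilizer in $Q$. Note that the fixed points of a non-identity element of $Q$ form a finite set which $F$ maps into itself. If this set is non-empty, it contains a periodic point of $F$.

If $X$ has genus $1$, then $\theta$ is ramified somewhere and $F$ is unramified, so the claim holds.

If $X$ has genus $0$, then $\tau$ has a fixed point, and we may assume that $\tau x=x=F(x)$. Let $e$ be the local degree of $F$ at $x$. It equals the local degree of $f^j$ at its fixed point $\theta(x)$, so $p\nmid e$. Hence a local parameter at $x$ pulls back under $F^n$ to the $e^n$th power of a formal local parameter. It follows that $Z_n$ has exactly $e^n$ branches at $(x,x)$, all smooth, and that their slopes in $T_xX\oplus T_xX$ are the distinct $e^n$th roots of unity. The map $(\tau,\tau)$ acts on this plane as a scalar. So it preserves every branch, and hence every component through $(x,x)$. If $e>1$, a branch whose slope has order $e^n$ is not contained in $Z_{n-1}$, and thus $N_n(\tau)>N_{n-1}(\tau)$ for all $n\ge1$. This is impossible, so $e=1$ and the claim is proved.

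Put $y_0=\theta(x)$. This is a branch point of $\theta$, and it is a fixed point of $f^j$ of local degree $1$. Let $\Gamma$ be the set of points $y$ such that, for some $n\ge0$, we have $f^n(y)=y_0$ and $f^n$ is unramified at $y$. Since $n$ may be increased by $j$, we have $f^{-1}(\Gamma)\setminus\Crit(f)=\Gamma$. If $n=jm$, then $\theta\circ F^m=f^n\circ\theta$ shows that $y$ is a branch point of $\theta$. For general $n$, it follows that one of $y,f(y),\ldots,f^{j-1}(y)$ is a branch point. Therefore $\Gamma$ is finite, and $f$ is dynamically exceptional.
\end{proof}

\begin{example}
Let $k=\mathbb{C}$, $X=\PP$ and $Q=\langle\tau\rangle$, where $\tau(w)=-w$. For $c\ne0$, the map $F(w)=c(w^3+3w)/(3w^2+1)$ lifts
\[
f(z)=\frac{c^2z(z+3)^2}{(3z+1)^2}
\]
through $z=w^2$. In the coordinate $u=(1+w)/(1-w)$, the map $F$ is $u\mapsto u^3$ followed by a M\"obius transformation, and $\tau$ is $u\mapsto1/u$. So $\tau$ interchanges the two non-diagonal components of $Z_1$. Thus $N_1(\tau)=N_0(\tau)$ and $\FPP(f)>0$. When $|c|<1/3$, the fixed point $0$ is attracting but not superattracting, so $f$ is not postcritically finite.
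\end{example}

\begin{proof}[Proof of Theorem~$\ref{thrm:per}$]
By Theorem~\ref{thrm:cheb}, for each $n$ we have
\begin{equation}\label{eq:per}
\per(f,\FF)\le\delta_n(\sigma_{\FF})+O(|\FF|^{-1/2}).
\end{equation}
For infinitely many $\FF$ the element $\sigma_{\FF}$ is trivial on $k_n$, and then $\delta_n(\sigma_{\FF})=\FPP_n(f)$. This proves the first part.

For the second part, let $k=\overline{k_0}$. By Lemma~\ref{lem:lift}, the lift $(\PP,1,f)$ is aperiodic. Define $\Pi$ and $\alpha$ as in~\eqref{eq:dilation}, but now take $A=\Gal(K^s/k_0(t))$. As $f$ is defined over $k_0$ and $\iota$ is the identity on $k$, the map $\alpha$ is a dilation of $(A,\Pi)$. It is aperiodic, since this property involves only $\Pi$. The cosets of $\Pi$ correspond to the elements $\sigma\in\Gal(k/k_0)$, and $\mu(S_n)=\delta_n(\sigma)$.

The functions $\delta_n$ are continuous and do not increase with $n$. If they tend to $0$ pointwise, they do so uniformly by Dini's theorem, and~\eqref{eq:per} gives $\per(f,\FF)\to0$. Otherwise, Theorem~\ref{thrm:group} provides $\sigma$ and $n$ with $\delta_n(\sigma)=\delta_{n+1}(\sigma)$. Infinitely many $\FF$ have a Frobenius element agreeing with $\sigma$ on $k_{n+1}$, and for these we apply Theorem~\ref{thrm:cheb} to $f^n$ and $f^{n+1}$.
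\end{proof}

\section{Proof of Theorem~\ref{thrm:group}}\label{sec:group}
Let $d=|A:\alpha(A)|=|\Pi:\alpha(\Pi)|$, and let $\pi_n$ be the permutation character of $A$ on $\Omega_n$. By Lemma~\ref{lem:average}, we have $\int_C\pi_n\,d\mu=1$, and $\int_C\pi_n^2\,d\mu$ is the number appearing in~\eqref{g2}. The Cauchy--Schwarz inequality gives $1\le\mu(S_n)\int_C\pi_n^2\,d\mu$. Thus~\eqref{g2} implies~\eqref{g1} for every dilation. Also~\eqref{g3} implies~\eqref{g1}, because $S_n$ is open and non-empty.

Set
\[
U=\bigcap_n\alpha^n(A),\qquad C_\infty=C\cap U=\bigcap_n\alpha^n(C).
\]
By compactness $C_\infty$ is non-empty, so it is a coset of $\Pi\cap U$. Let $\nu$ be its Haar probability measure. Since $\alpha$ is injective, it restricts to an automorphism of $U$, which preserves $C_\infty$ and $\nu$.

For $c\in S$, the sets $\{g\in\Pi\mid g^{-1}cg\in\alpha^n(C)\}$ are closed, non-empty and nested. Hence
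\begin{equation}\label{eq:S}
S=\bigcup_{g\in\Pi}gC_\infty g^{-1}.
\end{equation}
We shall also use that, for fixed $n$ and large $N$, the images of $\alpha^N(\Pi)$ and $\alpha^N(C)$ in $\Sym(\Omega_n)$ equal those of $\Pi\cap U$ and $C_\infty$. This too follows from compactness.

\smallskip
\noindent\textsc{Step 1: }For every character $\chi$ of $A$,
\begin{equation}\label{eq:invariance}
\int_S\chi\,d\mu=\int_S\chi\circ\alpha\,d\mu.
\end{equation}

Let $g_1,\ldots,g_d$ be a left transversal of $\alpha(\Pi)$ in $\Pi$. From~\eqref{eq:S} and $\alpha(C_\infty)=C_\infty$, we get
\[
S=\bigcup_{i=1}^dg_i\,\alpha(S)\,g_i^{-1}.
\]
The map $\alpha$ carries $\mu$ to the Haar probability measure of $\alpha(C)$, which is $d$ times the restriction of $\mu$. So each of the $d$ closed sets on the right has measure $\mu(S)/d$, and their pairwise intersections must be null. As $\chi$ is a class function,
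\[
\int_S\chi\,d\mu=d\int_{\alpha(S)}\chi\,d\mu=\int_S\chi\circ\alpha\,d\mu.
\]

\smallskip
\noindent\textsc{Step 2: }Setting $r_n=\int_{C_\infty}\pi_n\,d\nu$, we have
\begin{equation}\label{eq:key}
\int_S\pi_n\,d\mu=\mu(S)\,r_n.
\end{equation}

Fix $n$, and take $N$ large as above. Let $V$ be the permutation module on $\Omega_n$, with $A$ acting through $\alpha^N$. Write $V=V^\Pi\oplus W$ as an $A$-module, and let $\chi$ be the character of $W$. By Lemma~\ref{lem:average}, the character of $V^\Pi$ is constant on $C$, with value $\int_C\pi_n\circ\alpha^N\,d\mu=r_n$. In view of~\eqref{eq:invariance}, it remains to prove that $\int_S\chi\,d\mu=0$.

By the choice of $N$, all the groups $\alpha^i(\Pi)$ with $i\ge0$ have the same image in $\mathrm{GL}(V)$. Thus, as $\psi$ runs over the irreducible constituents of $\chi|_\Pi$, the characters $\psi\circ\alpha^i$ of $\Pi$ are irreducible and non-trivial, and they are the constituents of $(\chi\circ\alpha^i)|_\Pi$.

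Fix $m$, and let $\mathcal{I}$ be the finite set of irreducible characters of $\Pi$ that factor through its action on $\Omega_m$. Suppose that $\psi\circ\alpha^i\in\mathcal{I}$ for infinitely many $i$. Then $\psi\circ\alpha^i=\psi\circ\alpha^{i'}\in\mathcal{I}$ for some $i<i'$. The kernel $M$ of this character is proper and satisfies $\alpha^{-(i'-i)}(M)=M$, contrary to aperiodicity. Therefore, for large $i$, no constituent of $(\chi\circ\alpha^i)|_\Pi$ lies in $\mathcal{I}$.

The indicator function of $S_m$ is the restriction to $C$ of a linear combination of functions $\overline\eta$, where $\eta$ is a character of the group induced by $A$ on $\Omega_m$. By Lemma~\ref{lem:average}, $\int_C(\chi\circ\alpha^i)\overline\eta\,d\mu=0$ unless $\chi\circ\alpha^i$ and $\eta$ have a common constituent on $\Pi$. Hence $\int_{S_m}\chi\circ\alpha^i\,d\mu=0$ for large $i$. By~\eqref{eq:invariance},
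\[
\Bigl|\int_S\chi\,d\mu\Bigr|=\Bigl|\int_S\chi\circ\alpha^i\,d\mu\Bigr|\le\chi(1)\,\mu(S_m\setminus S).
\]
Letting $m\to\infty$ proves~\eqref{eq:key}.

\smallskip
\noindent\textsc{Step 3: }Counting the marked levels.

\smallskip
For $j\ge1$, let $B_j\subseteq\Omega_j$ be the set of cosets not contained in $\alpha(A)$. It is non-empty and $U$-invariant. Let $b_j$ be the $\nu$-average number of fixed points on $B_j$ of an element of $C_\infty$. By Lemma~\ref{lem:average}, $b_j$ is the number of orbits of $\Pi\cap U$ on $B_j$ preserved by $C_\infty$, so it is a non-negative integer. We say that the level $j$ is \emph{marked} if $b_j\ge1$.

The endomorphism $\alpha^i$ induces injections $\Omega_j\to\Omega_{j+i}$ satisfying $\alpha^i(ax)=\alpha^i(a)\alpha^i(x)$. Writing $\omega_n$ for the trivial coset, we have a partition
\begin{equation}\label{eq:partition}
\Omega_n=\{\omega_n\}\sqcup\bigsqcup_{j=1}^n\alpha^{n-j}(B_j).
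\end{equation}
As $\alpha$ preserves $\nu$, it follows that $r_n=1+b_1+\cdots+b_n$. Now~\eqref{eq:key} gives
\begin{equation}\label{eq:count}
\mu(S)(1+b_1+\cdots+b_n)=1-\int_{S_n\setminus S}\pi_n\,d\mu\le1.
\end{equation}
If $C=\Pi$, then every level is marked. Hence $\delta(\Pi)\le1/(n+1)$ for all $n$, and $\delta(\Pi)=0$.

\smallskip
\noindent\textsc{Step 4: }The case $\mu(S)>0$.

\smallskip
By~\eqref{eq:count}, only finitely many levels are marked, so $r_n$ is eventually equal to an integer $r$. Let $J$ be an unmarked level. No element of $C_\infty$ fixes a point of $B_J$. So there is an $N\ge J$ such that no element of $\alpha^N(C)$ does.

We claim that $\pi_n\le d^N$ on $C$ for all $n$. After conjugating, it suffices to consider $c\in\alpha^n(C)$. Suppose that $c$ fixes a point of $\alpha^{n-j}(B_j)$ with $N\le j\le n$. Write $c=\alpha^{n-j}(c')$, where $c'\in\alpha^j(C)\subseteq\alpha^N(C)$. Then $c'$ fixes a point of $B_j$, and hence its projection to $\Omega_J$, which lies in $B_J$. This is a contradiction. So the fixed points of $c$ lie in $\{\omega_n\}$ and the parts of~\eqref{eq:partition} with $j<N$, and the claim follows.

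The claim gives $\int_C\pi_n^2\,d\mu\le d^N$, which is~\eqref{g2}. It also shows that the integral in~\eqref{eq:count} is at most $d^N\mu(S_n\setminus S)$, which tends to $0$. Thus $\mu(S)=1/r$. Returning to~\eqref{eq:count}, we see that this integral vanishes for large $n$. Then $S_n\setminus S$ is an open subset of $C$ of measure zero, so it is empty. This is~\eqref{g3}, and the proof is complete.\qed

\section{Proof of Lemma~\ref{lem:lift}}\label{sec:lemma}
Let $K=k(t)$, and let $\varphi$ be a $k$-automorphism of $K^s$ with $\varphi(t)=f(t)$. Call a finite Galois extension $L/K$ \emph{periodic} if $L\subseteq K_\infty$ and $K\cdot\varphi^j(L)=L$ for some $j\ge1$. This equality then holds for every multiple of $j$.

For such an $L$, the map $a\mapsto\varphi^{-j}a\varphi^j$ induces an injective endomorphism of the finite group $\Gal(L/K)$. After replacing $j$ by a multiple, this endomorphism is the identity. Then the restriction of $\iota=\varphi^j$ to $L$ defines a lift of $f$ with function field $L$.

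Assume that $f$ has no aperiodic lift. We first show that every periodic extension $L$ lies in a larger one. Take $L'$ as in Lemma~\ref{lem:dict}\eqref{d3}. After replacing $\iota$ by a power, we have $L'=L\cdot\iota(L')$. For $a\in A$ we have $\alpha(a)L'=aL'$, because $\alpha(a)\in a\Pi$. Therefore
\[
aL'=L\cdot\iota(\alpha(a)L')=L\cdot\iota(aL').
\]
So the Galois closure $L''\subseteq K_\infty$ of $L'/K$ satisfies $L''=L\cdot\iota(L'')=K\cdot\iota(L'')$, and it is periodic. We obtain an infinite chain $K=L_0\subsetneq L_1\subsetneq\cdots$ of periodic extensions, with lifts $(X_i,Q_i,F_i)$ and quotient maps $\theta_i$.

Next, a lift is aperiodic whenever all iterates of $F$ are Galois covers. Indeed, $\alpha^n(\Pi)$ is then the kernel of $\Pi$ on $\Omega_n$, and any subgroup $M$ of $\Pi$ containing it has $\alpha^{-s}(M)=\Pi$ for all $s\ge n$. This applies when $X$ has genus $1$, when $F$ is a monomial, and when $F$ is an additive polynomial plus a constant. By our assumption, then, each $X_i$ has genus $0$, and no iterate of $F_i$ takes either of these two forms in any coordinate.

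\smallskip
\noindent\textsc{A bound on ramification.}

\smallskip
Let $\kappa$ be the product of the local degrees of $f$ at its critical points. Suppose that $y\in\PP(k)$ has infinite backward orbit under $f$. We claim that the ramification index of $\theta_i$ over $y$ is at most $\kappa$.

The backward orbit of $y$ contains a non-periodic point. So there are pairwise distinct points $y=y_0,y_1,y_2,\ldots$ with $f(y_{n+1})=y_n$, and the local degree of $f^n$ at $y_n$ is at most $\kappa$. Choose $n$ and $m$ with $\theta_i\circ F_i^m=f^n\circ\theta_i$, and so large that $\theta_i$ is unramified over $y_n$. Comparing local degrees at a point above $y_n$ proves the claim.

Consequently, if the stabilizer in $Q_i$ of a point $x\in X_i$ has order greater than $\kappa$, then $\theta_i(x)$ has finite backward orbit under $f$, and $x$ has finite backward orbit under $F_i$.

\smallskip
\noindent\textsc{Reduction to groups of translations.}

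\smallskip
Let $i\ge4$ be such that $|Q_i|>2\kappa$. As $Q_i$ has chief length at least $4$, Theorem~\ref{thrm:dickson} provides a point of $X_i$ whose stabilizer has order greater than $\kappa$. Choose a coordinate in which this point is $\infty$.

A finite backward orbit is permuted by $F_i$ and equals its own preimage. So a point with finite backward orbit is its own only preimage under some iterate of $F_i$. Two such points would make an iterate of $F_i$ a monomial. Hence $\infty$ is the only one. It follows that $F_i$ is a polynomial and that $Q_i$ fixes $\infty$.

Thus $Q_i=V_i\rtimes T_i$, where $V_i$ consists of translations and $T_i$ is a cyclic group, of order not divisible by $p$, fixing a second point. The bound on ramification gives $|T_i|\le\kappa$. So $V_i\ne1$, which is already a contradiction when $p=0$.

\smallskip
\noindent\textsc{The case $p>0$.}

\smallskip
The number $|T_i|$ is the $p'$-part of $[L_i:K]$, so it is constant from some $i$ on. Fix such an $i$, and write $L_i=k(z)$ and $F_i=\sum_ma_mz^m$. Let $\iota$ be the power of $\varphi$ defining this lift, so that $\iota(z)=F_i(z)$.

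For $l>i$, the group $\Gal(L_l/L_i)$ is a $p$-subgroup of $Q_l$, so it consists of translations. The point $\infty$ of $X_l$ lies over the point $\infty$ of $X_i$, since its image in $\PP$ has finite backward orbit. Therefore $L_l/L_i$ is an elementary abelian $p$-extension of genus $0$, unramified outside $\infty$. By Lemma~\ref{lem:AS}, each of its subextensions of degree $p$ has the form $k(z,w)$ with $w^p-w=cz$. As $l$ grows, infinitely many values $c\in k$ occur.

Given such $c$ and $w$, choose $s\ge1$ with $\iota^s(L_l)\subseteq L_l$. Then $\iota^{s-1}$ embeds $k(z,\iota(w))$ in $L_l$, so this field has genus $0$. Since $\iota(w)^p-\iota(w)=cF_i(z)$, Lemma~\ref{lem:AS} shows that $(cF_i)^\flat$ has no term of degree greater than $1$. That is,
\[
\sum_{v\ge0}(c\,a_{mp^v})^{1/p^v}=0\qquad\text{whenever }m>1\text{ and }p\nmid m.
\]
Raised to a sufficiently high power of $p$, this is a polynomial equation in $c$ whose terms have distinct degrees. It has infinitely many solutions, so all these coefficients $a_{mp^v}$ vanish. Hence $F_i$ is an additive polynomial plus a constant, which we have excluded. This contradiction proves the lemma.\qed

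\end{document}
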